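\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Perm}{\mathbf{perm}}
\newcommand{\Det}{\mathbf{det}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Product Ranks of Large Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero the $n\times n$ determinant has product rank at least $(1-o(1))2^n$. This improves the bounds coming from partial derivatives and from Waring rank by a factor of order $\sqrt n$. It follows that, asymptotically, the determinant needs at least twice as many products of linear forms as the permanent.
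\end{abstract}
\maketitle

\section*{Introduction}

Let $\Det_n$ and $\Perm_n$ be the determinant and permanent of an $n\times n$ matrix of variables $(x_{pq})$. The \emph{product rank} $\pr(f)$ of a form $f$ is the smallest number of products of linear forms with sum $f$. Glynn's identity \cite{Gly10},
\[
 \Perm_n=\frac1{2^{n-1}}\sum_{\substack{\epsilon\in\{\pm1\}^n\\ \epsilon_1=1}}
 \epsilon_1\dotsm\epsilon_n\prod_{p=1}^n\sum_{q=1}^n\epsilon_qx_{pq},
\]
gives $\pr(\Perm_n)\le 2^{n-1}$. Ilten and Teitler \cite{IT16} proved that $\pr(\Perm_3)=4$ and $\pr(\Det_3)=5$, so that the determinant is the more expensive of the two when $n=3$. For $n=4$ one has $\pr(\Det_4)\geq 7$, see \cite{IS16}. For general $n$, the lower bounds on $\pr(\Det_n)$ that we know from the literature have order $2^n/\sqrt n$, which is eventually less than Glynn's upper bound for the permanent.

We will prove (Theorem \ref{thm:det}) that
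\[
 \pr(\Det_n)\ \ge\ \bigl(1-O(n^{-1/9})\bigr)\,2^n,
 \qquad\text{and hence}\qquad
 \liminf_{n\to\infty}\frac{\pr(\Det_n)}{\pr(\Perm_n)}\ \ge\ 2 .
\]
Nothing is assumed about the linear forms. They may mix rows and columns, and the factors of a product may be dependent or repeated.

A decomposition of $\Det_n$ into $r$ products presents its apolar algebra as a subquotient of $r$ copies of the algebra $B$ of squarefree polynomials. We compare the two algebras using a matrix of linear differential operators. On the apolar algebra of $\Det_n$, this matrix has an almost full cokernel in every degree up to the middle. On submodules of $B$, its cokernels obey an approximate form of the LYM inequality for antichains. The products for which we cannot prove this inequality are almost invisible to large minors, and we use such minors to remove their contribution.

\section{Product Rank}

\subsection{Basic notions}\label{sec:basic}
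A decomposition over a field of characteristic zero is defined over a finitely generated subfield, and that subfield embeds in $\CC$. We therefore work over $\CC$. We take $n$ large and set
\begin{gather*}
 b_k=\binom nk,\qquad m=\lfloor n/2\rfloor,\qquad m'=n-m,\\
 w=\lceil\sqrt n\log n\rceil,\qquad h=m-w,\qquad j=\lceil n^{1/8}\rceil,\qquad \lambda=4\log_2(n+1).
\end{gather*}
The symbol $\tO(g)$ means $O(g\,(\log n)^{C})$, with all constants absolute. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\op$ for the operator norm, and $\preceq$ for the usual order on Hermitian matrices.

\subsection{Other ranks and product rank}
Counting partial derivatives, as in \cite{NW97}, gives $\pr(\Det_n)\ge b_m$. Derksen and Teitler \cite{DT15} showed that the Waring rank of $\Det_n$ is at least $\binom{2n}n-\binom{2n-2}{n-1}$. Dividing by $2^{n-1}$ turns this into a bound on the product rank \cite[\S1.2]{IT16}. Both bounds have order $2^n/\sqrt n$.

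The product rank is at most the tensor rank. Thus $\pr(\Det_n)$ is at most the $n$th Bell number \cite{HGJ24}; see \cite{JCK26} for a refinement. Han, Ju and Kim \cite{HJK25} separated the tensor ranks of $\Det_n$ and $\Perm_n$, but lower bounds on tensor rank do not pass to product rank.

\subsection{Apolarity and product rank}\label{sec:apolar}
Let $S=\CC[\partial_{pq}]$ act on forms by differentiation, written $g\circ f$, and let $\partial$ be the matrix $(\partial_{pq})$.

In the exterior algebra on $\theta_1,\dots,\theta_n,\eta_1,\dots,\eta_n$, let $D_k$ be spanned by the monomials having $k$ of the $\theta$'s and $k$ of the $\eta$'s. Then $D=\bigoplus D_k$ is commutative, $\dim D_k=b_k^2$, and multiplication $D_k\times D_{n-k}\to D_n$ is a perfect pairing. Define a surjective homomorphism
\[
 \psi:S\to D,\qquad \partial_{pq}\mapsto\theta_p\eta_q .
\]
For $g\in S_n$, the number $g\circ\Det_n$ is the coefficient of $\theta_1\eta_1\dotsm\theta_n\eta_n$ in $\psi(g)$, as one checks on monomials.

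Next let $T=\ell_1\dotsm\ell_n\ne0$, and let $M_a$ be the $n\times n$ matrix of coefficients of the linear form $\ell_a$. Put
\[
 B=\CC[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2),\qquad M(y)=\sum_{a=1}^n y_aM_a .
\]
The homomorphism $\varphi_T:S\to B$ sending $\partial$ to $M(y)$ makes $B$ an $S$-module. By the product rule, for $g\in S_n$ the number $g\circ T$ is the coefficient of $y_1\dotsm y_n$ in $\varphi_T(g)$.

Now suppose that $\Det_n=T_1+\dots+T_r$ with each $T_i$ a nonzero product. Let $R\subset B^r$ be the image of $\varphi=(\varphi_{T_1},\dots,\varphi_{T_r})$. Pair $B_k^r$ with $B_{n-k}^r$ by multiplying componentwise and adding the $r$ coefficients of $y_1\dotsm y_n$. This pairing is perfect, and it takes $(\varphi(g),\varphi(g'))$ to $gg'\circ\Det_n$. Hence $\ker\varphi\subset\ker\psi$, and we get a surjection $R\to D$ whose kernel in degree $k$ is orthogonal to $R_{n-k}$. In particular,
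\begin{equation}\label{eq:dual}
 \dim R_m+\dim R_{m'}\le r\,b_m+b_m^2 .
\end{equation}

\subsection{Cokernels}\label{sec:cok}
Ranestad and Schreyer \cite{RS11} and Derksen and Teitler \cite{DT15} bound ranks by passing to the quotient by a nonzerodivisor. We adapt their idea, using a matrix in place of a single element. Given a constant $j\times n$ matrix $U$ and a graded $S$-module $N$, set
\[
 \cok_k(N)=\dim\operatorname{coker}\bigl(U\partial: N_{k-1}^{\,n}\to N_k^{\,j}\bigr).
\]
Taking cokernels is right exact, so for a graded submodule $N'\subset N$ we have
\begin{equation}\label{eq:exact}
 \cok_k(N/N')\le\cok_k(N)\le\cok_k(N')+\cok_k(N/N').
\end{equation}

On $D$, the map $U\partial$ sends $(u_q)_q$ to $(U\theta)\sum_q\eta_qu_q$. It therefore factors through the span of the monomials with $k-1$ of the $\theta$'s and $k$ of the $\eta$'s. That space has dimension $b_{k-1}b_k$, whence
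\begin{equation}\label{eq:cokD}
 \cok_k(D)\ge(j-1)\,b_k^2\qquad(1\le k\le m').
\end{equation}

\section{The Squarefree Algebra}

Suppose that a monomial ideal $I\subset B$ has $g_k$ minimal generators of degree $k$. The LYM argument \cite{Lub66} shows that $\sum_{k\le l}g_k/b_k\le\dim I_l/b_l$. We need an approximate analogue for the cokernels of a matrix of linear forms. Its proof compares raising and lowering operators, in the spirit of \cite{Pro82}.

\begin{prop}\label{prop:lym}
Let $N_1,\dots,N_n$ be $j\times n$ matrices and let $0\le\gamma\le 1/2$. Assume
\[
 \|N_a\|=1\ \text{ for all }a,\qquad \sum_aN_aN_a^*\succeq(1-\gamma)\frac nj\,\Id,
\]
and put $\beta=\|\sum_aN_a^*N_a\|$. Let $I\subset B$ be a graded subspace closed under multiplication by the entries of $N(y)=\sum y_aN_a$, and set
\[
 \delta_k=\frac{1}{jb_k}\dim\operatorname{coker}\bigl(N(y):I_{k-1}^{\,n}\to I_k^{\,j}\bigr).
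\]
Then for $l\in\{m,m'\}$,
\[
 \Bigl(1-\gamma-\frac1j\Bigr)\sum_{k=h+1}^l\delta_k\ \le\ \frac{\dim I_l}{b_l}
 +\tO\Bigl(\frac{\sqrt j\,\beta}{n}+\frac{j^2\beta^2}{n^{3/2}}\Bigr).
\]
\end{prop}

\begin{proof}
Declare the monomials of $B$ orthonormal and regard $y_a$ as a multiplication operator. Then $y_ay_a^*$ projects onto the monomials containing $y_a$, and $y_a^*y_a$ projects onto the others. For $a\ne a'$, the operators $y_a$ and $y_{a'}^*$ commute. Define
\[
 \Phi=\sum_ay_a\otimes N_a:B\otimes\CC^n\to B\otimes\CC^j,\qquad
 \Xi=\sum_{a\ne a'}\Tr(N_aN_{a'}^*)\,y_ay_{a'}^* .
\]
Let $P_k$ be the orthogonal projection onto $I_k$, and put
\[
 d_k=\dim I_k/b_k,\qquad \xi_k=\Tr(P_k\Xi)/b_k .
\]
On $B_k$, the operators $y_ay_{a'}^*$ with $a\neq a'$ are $0,1$-matrices with disjoint, off-diagonal supports, each with at most $b_k$ nonzero entries. Moreover
\begin{equation}\label{eq:beta}
 \sum_{a,a'}\|N_aN_{a'}^*\|^2=\beta^2 .
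\end{equation}
Since $|\Tr Z|^2\le j\|Z\|^2$ for a $j\times j$ matrix $Z$, we get $\|\Xi|_{B_k}\|^2\le b_kj\beta^2$. Cauchy--Schwarz then gives $|\xi_k|\le\sqrt j\,\beta$.

Fix $k$ with $h<k\le m'$. Let $Q$ be the orthogonal projection onto $\Phi(I_{k-1}\otimes\CC^n)$. Then $\Pi=P_k\otimes\Id-Q$ is an orthogonal projection of rank $jb_k\delta_k$. We have
\begin{align*}
 b_{k-1}\bigl((n-k+1)d_{k-1}+\xi_{k-1}\bigr)
 &=\|\Phi(P_{k-1}\otimes\Id)\|^2=\|Q\Phi(P_{k-1}\otimes\Id)\|^2\\
 &\le\|Q\Phi\|^2=b_k(kd_k+\xi_k)-\Tr(\Pi\Phi\Phi^*).
\end{align*}
Dividing by $kb_k=(n-k+1)b_{k-1}$ yields
\begin{equation}\label{eq:step}
 \frac{\Tr(\Pi\Phi\Phi^*)}{kb_k}\le d_k-d_{k-1}+\frac{\xi_k}{k}-\frac{\xi_{k-1}}{n-k+1}.
\end{equation}

We now bound the left side from below. On $B_k\otimes\CC^j$ we can write $\Phi\Phi^*=\frac kn\,\Id\otimes\sum_aN_aN_a^*+E$, where
\[
 E=\sum_a\Bigl(y_ay_a^*-\frac kn\Bigr)\otimes N_aN_a^*+\sum_{a\ne a'}y_ay_{a'}^*\otimes N_aN_{a'}^* .
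\]
Let $\chi_a$ indicate that $a$ lies in a uniformly random $k$-subset of $\{1,\dots,n\}$. The first sum in $E$ is block diagonal, with squared norm
\[
 b_k\sum_{a,a'}\Cov(\chi_a,\chi_{a'})\Tr(N_aN_a^*N_{a'}N_{a'}^*)\le b_k\sum_a\|N_aN_a^*\|^2 .
\]
Here we used that the traces are nonnegative and the covariances with $a\ne a'$ are negative. Adding the off-diagonal blocks and using \eqref{eq:beta}, we find $\|E\|^2\le b_k\beta^2$. As $|\Tr(\Pi E)|\le\|\Pi\|\,\|E\|$, it follows that
\[
 \frac{\Tr(\Pi\Phi\Phi^*)}{kb_k}\ge(1-\gamma)\delta_k-\frac{\beta\sqrt{j\delta_k}}{k}
 \ge\Bigl(1-\gamma-\frac1j\Bigr)\delta_k-\frac{j^2\beta^2}{4k^2}.
\]

Insert this in \eqref{eq:step} and sum over $h<k\le l$. The terms $d_k-d_{k-1}$ add up to at most $d_l$. The terms $j^2\beta^2/4k^2$ add up to $O(wj^2\beta^2/n^2)$. The remaining terms add up to
\[
 \frac{\xi_l}{l}-\frac{\xi_h}{n-h}+\sum_{h<k<l}\xi_k\,\frac{n-2k}{k(n-k)}
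 =O\Bigl(\sqrt j\,\beta\Bigl(\frac1n+\frac{w^2}{n^2}\Bigr)\Bigr).
\]
Since $w=\tO(\sqrt n)$, the proposition follows.
\end{proof}

\section{The Determinant}

\begin{thm}\label{thm:det}
Over any field of characteristic zero,
\[
 \pr(\Det_n)\ge\bigl(1-O(n^{-1/9})\bigr)\,2^n .
\]
In particular, $\pr(\Det_n)\ge(2-o(1))\pr(\Perm_n)$.
\end{thm}

The proof rests on the following bound for the contribution of one product.

\begin{prop}\label{prop:one}
Let $T$ be a nonzero product of $n$ linear forms, and view $B$ as an $S$-module through $\varphi_T$. Let $I$ be a graded submodule contained in the ideal of $B$ generated by the $h\times h$ minors of $M(y)$. Then for all $U$ in a nonempty Zariski open set, and for $l\in\{m,m'\}$,
\[
 \sum_{k=h+1}^l\frac{\cok_k(I)}{jb_k}\le\frac{\dim I_l}{b_l}+\tO(n^{-1/8}).
\]
\end{prop}

Fix $T$ and $I$ as in the proposition. For $F\subset\{1,\dots,n\}$, let $s(F)$ be the slice rank \cite{Tao16} of $M_F(y)=\sum_{a\in F}y_aM_a$. That is, $s(F)$ is the least number of summands needed to write $M_F(y)$ using matrices of the shapes
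\[
 f(y)\,C,\qquad c\,v(y)^{T},\qquad v(y)\,c^{T}.
\]
Here $C$ is a constant matrix and $c$ a constant vector, while $f(y)$ and the entries of the vector $v(y)$ are linear forms in the $y_a$ with $a\in F$. The function $s$ is subadditive on disjoint unions.

Choose a largest set $F_0$, possibly empty, with $s(F_0)\le|F_0|/\lambda$, and let $F_1$ be its complement. By maximality and subadditivity,
\begin{equation}\label{eq:slice}
 s(F)>|F|/\lambda\qquad\text{for every nonempty }F\subset F_1 .
\end{equation}
When $F_0$ is large, $I$ is negligible.

\begin{lem}\label{lem:small}
If $|F_0|\ge2\lambda w$, then $\dim I_k/b_k\le(n+1)^{1-w}$ for $h\le k\le m'$.
\end{lem}

\begin{proof}
Let $s=s(F_0)$. We can write $M(y)=G+Z$ as follows. The entries of $G$ are linear combinations of the $y_a$ with $a\in F_1$ and of at most $s$ linear forms $f_i$. The matrix $Z$ has linear entries and is a sum of at most $s$ products of a column and a row, so its minors of size greater than $s$ vanish.

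A minor of $G+Z$ is a signed sum of products of a minor of $G$ and a minor of $Z$. Also $k-h\le w+1$. So $I_k$ lies in the span of the products of three factors: a squarefree monomial in the $y_a$ with $a\in F_1$, a monomial in the $f_i$ with exponents at most $n$, and a monomial in $y$ of degree at most $s+w+1$. Using $2^\lambda=(n+1)^4$ and $s\le|F_0|/\lambda$, we get
\[
 \dim I_k\le2^{n-|F_0|}(n+1)^{2s+w+1}\le2^{n-|F_0|/2}(n+1)^{w+1}\le2^n(n+1)^{-2w}.
\]
On the other hand, $b_m\ge2^n/(n+1)$, and consecutive binomial coefficients differ by a factor of at most $n$. Hence $b_k\ge2^n(n+1)^{-w-1}$.
\end{proof}

When $F_0$ is small, we will bring the matrices $UM_a$ into the position required by Proposition \ref{prop:lym}. The first step uses the tangent space to a determinantal locus to bound slice rank, as in \cite{CM21}.

\begin{lem}\label{lem:general}
A general $U$ has the following properties. All $UM_a$ are nonzero. For every nonzero $u\in\CC^j$ and every $F\subset F_1$ with $|F|\ge2\lambda j$, the row vectors $u^TUM_a$ with $a\in F$ span a space of dimension at least $|F|/(4\lambda)$.
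\end{lem}

\begin{proof}
The first property is clear. Fix $F$. For $v\in\CC^n$, let $L(v)$ be the $|F|\times n$ matrix with rows $v^TM_a$. Let $W\subset\CC^n$ be the closed cone on which $L(v)$ has rank less than $|F|/(4\lambda)$. It suffices to show that $W$ has codimension at least $j$, since then the row space of a general $U$ has dimension $j$ and meets $W$ only in $0$.

Suppose that a component of $W$ has codimension less than $j$. Let $\rho$ be the maximal rank of $L$ on this component. Choose a smooth point $v_0$ of the component where the rank is $\rho$, and let $V$ be the tangent space there. Differentiating the $(\rho+1)\times(\rho+1)$ minors shows that $L(v)$ maps $\ker L(v_0)$ into $\operatorname{im}L(v_0)$ for all $v\in V$. Thus the trilinear form
\[
 (y,v,z)\mapsto y^TL(v)z=v^TM_F(y)z
\]
vanishes on $\ker L(v_0)^T\times V\times\ker L(v_0)$. A trilinear form vanishing on a product of three subspaces has slice rank at most the sum of their codimensions, as one sees in adapted bases. Therefore $s(F)<2\rho+j\le|F|/\lambda$, contradicting \eqref{eq:slice}.
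\end{proof}

The second step is a scaling argument of the kind used by Kempf and Ness \cite{KN79}, Forster \cite{For02} and Gurvits \cite{Gur04}. Put $K=4\lambda\log n+2\lambda j+1$, so that $K=\tO(j)$.

\begin{lem}\label{lem:scale}
Suppose that $|F_0|<2\lambda w$, and let $U$ be as in Lemma \ref{lem:general}. There are invertible matrices $X$ and $Y$ such that $N_a=XUM_aY/\|XUM_aY\|$ satisfy
\[
 \sum_{a\in F_1}N_aN_a^*=\frac{|F_1|}{j}\,\Id,\qquad \sum_{a\in F_1}N_a^*N_a\preceq(K+1)\,\Id .
\]
\end{lem}

\begin{proof}
Write $A_a=UM_a$. By Lemma \ref{lem:general} and compactness of the unit sphere, there is $c>0$ with the following property. For every unit vector $u\in\CC^j$, each $F\subset F_1$ with $|F|\ge2\lambda j$ has a subset $F'$ with
\begin{equation}\label{eq:wedge}
 |F'|=\Bigl\lceil\frac{|F|}{4\lambda}\Bigr\rceil,\qquad \Bigl\|\bigwedge_{a\in F'}u^TA_a\Bigr\|\ge c .
\end{equation}

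Take any $(X,Y)\in\mathrm{SL}_j\times\mathrm{GL}_n$, and put $\kappa=(1+\|Y\|)^n/|\det Y|\ge1$. By singular value decomposition, every exterior power of $Y^{-1}$ has operator norm at most $\kappa$. Likewise $\|X\|_\op\ge1$ and $\|X^{-1}\|_\op\le\|X\|_\op^{j-1}$, and there is a unit vector $u$ such that $\|XA\|\ge\|X\|_\op\|u^TA\|$ for every $j\times n$ matrix $A$.

Using this $u$, repeatedly remove from $F_1$ a subset $F'$ as in \eqref{eq:wedge}, until fewer than $2\lambda j$ indices remain. This takes at most $4\lambda\log n+1$ steps. For each removed subset, Hadamard's inequality gives
\[
 \prod_{a\in F'}\|XA_aY\|\ge\|X\|_\op^{|F'|}\prod_{a\in F'}\|u^TA_aY\|\ge c\,\|X\|_\op^{|F'|}\kappa^{-1}.
\]
For each remaining index, $\|XA_aY\|\ge\|A_a\|\,\|X\|_\op^{1-j}\kappa^{-1}$. When we multiply these inequalities, the exponent of $\|X\|_\op$ is at least $|F_1|-2\lambda j^2\ge1$. Hence
\[
 \prod_{a\in F_1}\|XA_aY\|\ge c'\,\|X\|_\op\,\kappa^{-K},
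\]
with $c'>0$ independent of $X$ and $Y$.

Now consider the smooth function
\[
 \Psi(X,Y)=\sum_{a\in F_1}\log\|XA_aY\|+\tfrac12\|Y\|^2-(K+1)\log|\det Y|
\]
on $\mathrm{SL}_j\times\mathrm{GL}_n$. We have shown that
\[
 \Psi\ge\log c'+\log\|X\|_\op+\tfrac12\|Y\|^2-Kn\log(1+\|Y\|)-\log|\det Y| .
\]
Since $|\det Y|\le(1+\|Y\|)^n$, an upper bound on $\Psi$ bounds $\|Y\|$, and then also $\|X\|_\op$ and $|\det Y|^{-1}$. So $\Psi$ has compact sublevel sets and attains its minimum, say at $(X,Y)$.

Differentiating along $X\mapsto e^{tH}X$, with $H$ Hermitian and traceless, shows that $\sum_{a\in F_1}N_aN_a^*$ is scalar. Its trace is $|F_1|$, which gives the first claim. Differentiating along $Y\mapsto Ye^{tH}$, with $H$ Hermitian, gives
\[
 \sum_{a\in F_1}N_a^*N_a+Y^*Y=(K+1)\,\Id,
\]
and the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
If $|F_0|\ge2\lambda w$, the result follows from Lemma \ref{lem:small}, because $\cok_k(I)\le j\dim I_k$.

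Otherwise, take $U$ as in Lemma \ref{lem:general} and define $N_a$ for all $1\le a\le n$ as in Lemma \ref{lem:scale}. Then $XUM(y)Y=\sum t_ay_aN_a$ with all $t_a>0$. Multiplying by $X$ and $Y$ does not change the dimensions of the cokernels, and rescaling the $y_a$ is an automorphism of $B$. So Proposition \ref{prop:lym} applies with $\delta_k=\cok_k(I)/(jb_k)$ and
\[
 \gamma=\frac{|F_0|}{n}=\tO(n^{-1/2}),\qquad \beta\le\sqrt{(K+1)n}+|F_0|=\tO(\sqrt{jn}).
\]
Its error term is $\tO(j^3/\sqrt n)=\tO(n^{-1/8})$. Finally, divide by $1-\gamma-1/j=1-O(n^{-1/8})$ and use $\dim I_l\le b_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Write $\Det_n=T_1+\dots+T_r$ with $r=\pr(\Det_n)$, and let $R\subset B^r$ be as in \S\ref{sec:apolar}. Let $R'$ be the ideal of $R$ generated by the images of the $h\times h$ minors of $\partial$. The minor on rows $p_1,\dots,p_h$ and columns $q_1,\dots,q_h$ is sent by $\psi$ to
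\[
 h!\,\theta_{p_1}\eta_{q_1}\dotsm\theta_{p_h}\eta_{q_h}.
\]
Hence $R'_k$ maps onto $D_k$ for every $k\ge h$.

Let $I^{(i)}\subset B$ consist of the $i$th components of those elements of $R'$ whose first $i-1$ components vanish. The modules $I^{(i)}$ are the successive quotients of a filtration of $R'$. They do not depend on $U$, and each pair $(T_i,I^{(i)})$ satisfies the hypotheses of Proposition \ref{prop:one}. Choose $U$ in the intersection of the $r$ resulting open sets. For $h<k\le m'$, inequalities \eqref{eq:exact} and \eqref{eq:cokD} give
\[
 (j-1)b_k^2\le\cok_k(D)\le\cok_k(R')\le\sum_{i=1}^r\cok_k(I^{(i)}).
\]
Divide by $jb_k$, sum over $k$, and apply Proposition \ref{prop:one}. Since $\sum_i\dim I_l^{(i)}\le\dim R_l$, we obtain
\[
 \Bigl(1-\frac1j\Bigr)\sum_{k=h+1}^lb_k\le\frac{\dim R_l}{b_m}+r\varepsilon
 \qquad(l=m,m'),
\]
where $\varepsilon=\tO(n^{-1/8})$.

We add these two inequalities. We have $\sum_{k\le m}b_k+\sum_{k\le m'}b_k=2^n+b_m$, and Hoeffding's inequality gives $\sum_{k\le h}b_k\le2^ne^{-2w^2/n}\le2^n/n$. Together with \eqref{eq:dual}, this yields
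\[
 \Bigl(1-\frac1j\Bigr)\Bigl(2^n+b_m-\frac{2^{n+1}}{n}\Bigr)\le(1+2\varepsilon)\,r+b_m .
\]
Therefore $r\ge\bigl(1-\tO(n^{-1/8})\bigr)2^n$, which proves the first statement. The second follows from Glynn's identity.
\end{proof}

\begin{rem}
The analogue of \eqref{eq:cokD} also holds for the permanent. The two polynomials part ways when we pass to $R'$: the $h\times h$ minors of $\partial$ span $D_h$, but they annihilate $\Perm_n$. Accordingly, each of Glynn's products has slice rank one and is of the kind removed by Lemma \ref{lem:small}.
\end{rem}

\begin{rem}
Theorem \ref{thm:det} does not determine the growth of $\pr(\Det_n)$. In particular, we have not decided whether $\pr(\Det_n)/2^n$ is unbounded. Since always $\cok_k(D)\le jb_k^2$, sharpening \eqref{eq:cokD} cannot improve the leading constant. Our proof also needs an exact decomposition, so it gives no bound on the border product rank.
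\end{rem}

\begin{thebibliography}{HGJ24}

\bibitem[CM21]{CM21}
A.~Cohen and G.~Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Proceedings of STOC 2021.

\bibitem[DT15]{DT15}
H.~Derksen and Z.~Teitler, \emph{Lower bound for ranks of invariant forms}, J. Pure Appl. Algebra \textbf{219} (2015), 5429--5441.

\bibitem[For02]{For02}
J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem[Gly10]{Gly10}
D.~G. Glynn, \emph{The permanent of a square matrix}, European J. Combin. \textbf{31} (2010), 1887--1891.

\bibitem[Gur04]{Gur04}
L.~Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004), 448--484.

\bibitem[HGJ24]{HGJ24}
R.~Houston, A.~P. Goucher, and N.~Johnston, \emph{A new formula for the determinant and bounds on its tensor and Waring ranks}, Combin. Probab. Comput. \textbf{33} (2024), 769--794.

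\bibitem[HJK25]{HJK25}
J.~I. Han, J.-H. Ju, and Y.~Kim, \emph{Recursive Koszul flattenings of determinant and permanent tensors}, arXiv:2503.12032.

\bibitem[IS16]{IS16}
N.~Ilten and H.~S\"u{\ss}, \emph{Fano schemes for generic sums of products of linear forms}, arXiv:1610.06770.

\bibitem[IT16]{IT16}
N.~Ilten and Z.~Teitler, \emph{Product ranks of the $3\times3$ determinant and permanent}, Canad. Math. Bull. \textbf{59} (2016), 311--319.

\bibitem[JCK26]{JCK26}
J.-H. Ju, H.~Choi, and T.~Kim, \emph{Improved upper bounds for the rank of the determinant tensor via Glynn's formula}, arXiv:2610.18394.

\bibitem[KN79]{KN79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem[Lub66]{Lub66}
D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory \textbf{1} (1966), 299.

\bibitem[NW97]{NW97}
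N.~Nisan and A.~Wigderson, \emph{Lower bounds on arithmetic circuits via partial derivatives}, Comput. Complexity \textbf{6} (1996/97), 217--234.

\bibitem[Pro82]{Pro82}
R.~A. Proctor, \emph{Representations of $\mathfrak{sl}(2,\CC)$ on posets and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 275--280.

\bibitem[RS11]{RS11}
K.~Ranestad and F.-O. Schreyer, \emph{On the rank of a symmetric form}, J. Algebra \textbf{346} (2011), 340--342.

\bibitem[Tao16]{Tao16}
T.~Tao, \emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, blog post, 2016.

\end{thebibliography}
\end{document}
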